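\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Girsanov's equation with stable noise]{Strong Solutions of Girsanov's Equation\\ Driven by Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\dd X=|X|^\beta\dd L$ has a pathwise unique strong solution among the processes that spend no time at the origin. This holds for every isotropic stable process $L$, in every dimension, and in the whole range of $\beta>0$ where ordinary uniqueness fails. Bass, Burdzy and Chen had settled the case of one-dimensional Brownian motion. On the line we also classify all homogeneous coefficients for symmetric stable noise with jumps. In contrast to the Brownian case, a change of sign destroys pathwise uniqueness only if the coefficient is exactly odd.
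\end{abstract}
\maketitle

\section{Introduction}

A self-similar Markov process is usually started from the origin by a change of time. This identifies its law, but does not tell whether the process is a function of the noise that drives it. We answer that question for homogeneous stochastic differential equations (SDEs) driven by isotropic stable processes. The method grows out of the SDE approach to self-similar Markov processes of D\"oring and Barczy \cite{DB}.

\subsection{Girsanov's equation and the problem at zero}

Let $\alpha\in(0,2]$, and let $L$ be the L\'evy process in $\R^d$ with $Ee^{i\lambda\cdot L_t}=e^{-t|\lambda|^\alpha}$. We write $\cL$ for its generator and, if $\alpha<2$, $\nu(\dd z)=c|z|^{-d-\alpha}\dd z$ for its L\'evy measure. For a scalar coefficient $\sigma:\R^d\to\R$ consider
\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(X_{s-})\,\dd L_s,\qquad t\ge0.
\end{equation}
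The model case is $\sigma(x)=|x|^\beta$. If $0<\beta<1\wedge(d/\alpha)$, then a solution can rest at the origin or leave it at once, so that uniqueness fails. For $\alpha=2$ and $d=1$ this is Girsanov's example \cite{G}. We call a solution \emph{non-sticky} if
\[
\int_0^\infty\one_{\{X_s=0\}}\,\dd s=0\quad\text{almost surely.}
\]
Non-sticky solutions are time changes of a stable process, and their law is unique. For the weak theory on the line see Engelbert and Schmidt \cite{ES}, Zanzotto \cite{Z}, and Baguley, D\"oring and Kyprianou \cite{BDK}.

The problem at zero is to decide whether this solution is strong. Bass, Burdzy and Chen \cite{BBC} proved that it is when $\alpha=2$ and $d=1$; see also Aryasova and Pilipenko \cite{AP}. For $\alpha\in(1,2)$ and $d=1$ the closest results are the following.
\begin{itemize}
\item Komatsu \cite{Ko} and Bass \cite{B} proved pathwise uniqueness for $1/\alpha$-H\"older coefficients, and this exponent cannot be lowered in general \cite{BBC0}. Fournier \cite{F} treated skewed noise. In these results all solutions coincide, so the range $\beta<1/\alpha$ is out of reach for symmetric noise.
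\item Belfadli and Ouknine \cite{BO} proved a theorem of Nakao--Le Gall type. It allows jumps of $\sigma$, but $\sigma$ has to be bounded below by a positive constant.
\item Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} obtained non-sticky strong solutions on the half-line, for spectrally positive noise and with an added drift. They rely on monotonicity, through the work of Li and Mytnik \cite{LM}.
\end{itemize}
To our knowledge the problem has remained open for all symmetric stable processes with jumps, and for Brownian motion in dimension $d\ge2$. In these cases solutions do not stay ordered, and comparison arguments are not available.

\subsection{A motivating example}\label{sec:ex}

Take $d=1$, $\alpha\in(1,2)$ and $\sigma(x)=|x|^\beta$ with $\beta<1/\alpha$. By Le Gall's form of the Yamada--Watanabe argument \cite{LG}, two solutions coincide if
\begin{equation}\label{lg}
\int_0^t\frac{|\sigma(X_s)-\sigma(X'_s)|^\alpha}{|X_s-X'_s|}\one_{\{X_s\ne X'_s\}}\,\dd s<\infty.
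\end{equation}
The obvious bound for the integrand is $C|X_s|^{\alpha\beta-1}$. After a change of time its integral becomes $\int|L_u|^{-1}\dd u$, which diverges logarithmically: every dyadic scale contributes about the same amount.

Here is the heuristic reason why \eqref{lg} holds nevertheless. If the two solutions are apart on some scale, one of them has a fair chance of visiting $0$ without the other. Such visits use up local time, and different scales use disjoint parts of it. As the total local time is finite, the contributions of the scales must be summable. This reasoning breaks down if one solution can rest at $0$, or if the pair can stay on a line through the origin.

\subsection{A brief reminder of the SDE approach to self-similarity}

D\"oring and Barczy \cite{DB} pass from a positive self-similar Markov process to its power of self-similarity index $1$. That power jumps at a rate inversely proportional to its size, so its compensated drift is constant. The drift stays meaningful at $0$, and it pushes the process away from $0$ under Cram\'er's condition. They then compare two solutions of the resulting SDE through a convex function, whose jump remainder they control using one-sided jumps.

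For $\sigma(x)=|x|^\beta$ the power of index $1$ is $|X|^\gamma$, where
\[
\gamma:=\alpha(1-\beta).
\]
Indeed, $|x|^{\alpha\beta}\cL|x|^\gamma$ is constant, and it is positive exactly if $\alpha\beta<d$. The SDE of \cite{DB} is driven by a different noise, so its pathwise uniqueness does not transfer to \eqref{sde}. We apply the idea to a pair of solutions instead, and work with
\[
Z=|X|^\gamma+|X'|^\gamma.
\]
The constant drift of the smaller summand does not weaken as that summand tends to $0$. It therefore keeps the pair away from the coordinate axes (Lemma \ref{lem:gamma}). We use the jump remainder of a convex function as a source of estimates: when $\alpha>d$, it is integrable and dominates the integrand in \eqref{lg}.

\section{Results}

\subsection{Self-similar coefficients}

A solution of \eqref{sde} is a c\`adl\`ag adapted process on a stochastic basis $(\Omega,\cG,(\cG_t),P)$ with the usual conditions, on which $L$ is a $(\cG_t)$-L\'evy process. It is \emph{strong} if it is adapted to the augmented filtration of $L$. We use the following hypothesis.

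\begin{itemize}
\item[\textbf{(H)}] $\sigma(0)=0$, and on $\R^d\setminus\{0\}$ the function $\sigma$ is locally Lipschitz, has no zeros, and is positively homogeneous of degree $\beta$, where $0\le\beta<1\wedge(d/\alpha)$. Moreover, $|x||\nabla\sigma(x)|\le b|\sigma(x)|$ almost everywhere for some $b<1$.
\end{itemize}
The gradient condition holds with $b=\beta$ for $\sigma(x)=|x|^\beta$. It is automatic for $d=1$, where (H) describes the functions
\begin{equation}\label{s0}
\sigma_0(x)=|x|^\beta\big(a_+\one_{\{x>0\}}+a_-\one_{\{x<0\}}\big),\qquad a_+a_-\ne0.
\end{equation}
Under (H), $\sigma$ is odd only if $d=1$ and $a_++a_-=0$.

\begin{thm}\label{thm:1}
Let $\alpha\in(0,2)$ and $d\ge1$, and assume {\rm(H)}.
\begin{itemize}
\item[(a)] If $\sigma$ is not odd, then for every $x\in\R^d$ the SDE \eqref{sde} has a non-sticky strong solution. Any two non-sticky solutions with the same $x$ and $L$ are indistinguishable.
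\item[(b)] If $\sigma$ is odd and $x=0$, then pathwise uniqueness fails among non-sticky solutions, and none of them is strong.
\end{itemize}
\end{thm}

\subsection{Applications to Girsanov's and Tanaka's equations}

For the model coefficient we can include Brownian motion.

\begin{thm}\label{thm:2}
Let $\alpha\in(0,2]$, $d\ge1$ and $\sigma(x)=|x|^\beta$ with $0<\beta<1\wedge(d/\alpha)$. Then the conclusion of Theorem \ref{thm:1}(a) holds.
\end{thm}

The case $(\alpha,d)=(2,1)$ is the theorem of \cite{BBC}, which we do not reprove. For $\beta\ge1\wedge(d/\alpha)$ pathwise uniqueness holds among all solutions, by the Lipschitz theory and the theorems of Yamada--Watanabe and Komatsu. So the question is now settled for all $\beta>0$.

When points are hit, exact self-similarity is not needed.

\begin{thm}\label{thm:3}
Let $d=1$ and $\alpha\in(1,2)$, and let $\sigma$ be locally Lipschitz outside a locally finite set $S$. Suppose that for each $x_0\in S$,
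\[
\sigma(x_0+x)=\sigma_0(x)\varrho(x)\quad\text{for small }x\ne0,
\]
where $\varrho$ is Lipschitz with $\varrho(0)=1$, and $\sigma_0$ has the form \eqref{s0} with $0\le\beta<1/\alpha$ and $a_++a_-\ne0$. These data may depend on $x_0$. Then pathwise uniqueness holds among the solutions that spend zero time in $S$.
\end{thm}

\begin{corollary}\label{cor}
Let $d=1$ and $\alpha\in(1,2)$. Suppose that $|\sigma|$ lies between two positive constants, and that $\sigma$ is Lipschitz on each component of the complement of a locally finite set $S$. If $\sigma(x_0+)\ne-\sigma(x_0-)$ for all $x_0\in S$, then \eqref{sde} has a pathwise unique strong solution.
\end{corollary}

For example, $\dd X=(2\cdot\one_{\{X_->0\}}-\one_{\{X_-\le0\}})\dd L$ has a unique strong solution. For Brownian motion this is false, see Barlow \cite{Ba}. The effect recalls Prokaj's theorem \cite{P} that an additional noise restores uniqueness for Tanaka's equation. Here no noise is added, and the overshoots of $L$ suffice.

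\begin{rem}
We do not treat skewed stable noise, and we do not claim that the gradient condition in {\rm(H)} is optimal for $d\ge2$.
\end{rem}

\section{Proofs}

We use four standard facts.
\begin{itemize}
\item[(F1)] Let $H$ be real and predictable, with $A_t=\int_0^t|H_s|^\alpha\dd s<\infty$. Then, on an extension of the space, $\int_0^tH\,\dd L=\tilde L_{A_t}$ for a copy $\tilde L$ of $L$ independent of $\cG_0$. See \cite{RW,Ka} for $d=1$. The proof is the same for all $d$, since $\exp(i\lambda\cdot\int_0^tH\dd L+|\lambda|^\alpha A_t)$ is a local martingale.
\item[(F2)] If $\alpha\le d$ and $x\in\R^d$, then almost surely $x+L_t\ne0$ and $x+L_{t-}\ne0$ for all $t>0$; see \cite{S}.
\item[(F3)] If $d=1$ and $\alpha\in(1,2)$, then $\cL|x|^{\alpha-1}=c_0\delta_0$ with $c_0>0$. If $\alpha\le d$, then $\cL\log|x|=m|x|^{-\alpha}$ for $x\ne0$, with $m>0$ for $\alpha<d$ and $m=0$ for $\alpha=d$. These are the formulas for Riesz kernels \cite{La}.
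\item[(F4)] Two solutions with the same initial value and the same $L$ agree until they leave a compact set near which $\sigma$ is Lipschitz.
\end{itemize}
The letters $c,C$ denote positive constants that may change from line to line. Integrals against $\nu$ are principal values at $z=0$. We first recall the weak theory.

\begin{lemma}\label{lem:law}
Let $\alpha\in(0,2]$ and assume {\rm(H)}. A non-sticky solution exists, and its law is unique. If $x=0$, then $t^{-1/\gamma}X_t$ has the law of $X_1$, and $P(X_1=0)=0$. If $\alpha\le d$, then $X_t\ne0$ and $X_{t-}\ne0$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $I_u=\int_0^u|\sigma(x+\tilde L_v)|^{-\alpha}\dd v$. Since $\alpha\beta<d$, we have $E|x+\tilde L_v|^{-\alpha\beta}\le Cv^{-\beta}$, so $I_u<\infty$. Since $|\tilde L_v|=o(v^{1/\alpha+\eps})$ for every $\eps>0$, and $\beta<1$, we have $I_\infty=\infty$.

Let $X=x+\tilde L\circ I^{-1}$. This process spends no time at $0$, and its characteristics are those of $L$ multiplied by $|\sigma(X_s)|^\alpha$. Hence
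\begin{equation}\label{recover}
L=\int\sigma(X_-)^{-1}\one_{\{X_-\ne0\}}\,\dd X
\end{equation}
has the stable characteristics, and \eqref{sde} holds.

Conversely, let $X$ be a non-sticky solution. By (F1), $X=x+\tilde L\circ A$ with $A_t=\int_0^t|\sigma(X_s)|^\alpha\dd s$. Then $I_{A_t}=\int_0^t\one_{\{X_s\ne0\}}\dd s=t$, so $A=I^{-1}$. The other claims follow from scaling, non-stickiness and (F2).
\end{proof}

From now on $X,X'$ are two solutions driven by the same $L$, and $Y=(X,X')$. For $y=(x,x')$ write
\[
D=x-x',\quad\Sigma=\sigma(x)-\sigma(x'),\quad Z=|x|^\gamma+|x'|^\gamma,\quad\omega=|x|^\gamma/Z,\quad\omega'=1-\omega,
\]
and let $\cO=\{y:x\ne0,\ x'\ne0,\ x\ne x'\}$. We write $D_s=D(Y_s)$, and similarly for other functions of $y$. For $\alpha<2$ the generator of $Y$ is
\[
\cA f(y)=\int\big(f(y^z)-f(y)\big)\nu(\dd z),\qquad y^z:=(x+\sigma(x)z,\ x'+\sigma(x')z).
\]
By the symmetry and scaling of $\nu$, we have $\cA[g(x)]=|\sigma(x)|^\alpha\cL g(x)$ and $\cA[g(D)]=|\Sigma|^\alpha\cL g(D)$. For a vector $g$ of functions of $y$,
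\begin{equation}\label{chain}
\cA\Phi(g)=\nabla\Phi(g)\cdot\cA g+\int\big[\Phi(g(y^z))-\Phi(g)-\nabla\Phi(g)\cdot(g(y^z)-g)\big]\nu(\dd z).
\end{equation}
We call the last integral the \emph{remainder}. It is non-negative if $\Phi$ is convex.

For a homogeneous coefficient $\sigma$ put
\[
\cN=\{y\in\cO:x/\sigma(x)=x'/\sigma(x')\}.
\]
If $\sigma$ does not change sign, then $x\mapsto x/\sigma(x)$ is injective and $\cN$ is empty. Otherwise $d=1$, and $\cN$ consists of the two rays through $(1,-\rho)$ and $(-\rho,1)$, where $\rho^{1-\beta}=|a_-/a_+|$. Therefore
\begin{equation}\label{notodd}
\cN\cap(-\cN)=\emptyset\quad\text{unless $\sigma$ is odd.}
\end{equation}

In the next two lemmas and in Proposition \ref{prop:rec} we assume that $d=1$ and $\sigma=\sigma_0\varrho$ near $0$. Here $\varrho$ is Lipschitz with $\varrho(0)=1$, and $\sigma_0$ satisfies (H) and is not odd. The set $\cN$ refers to $\sigma_0$. If $\varrho\equiv1$, the restrictions $|y|\le r$ below can be dropped by homogeneity. For $d=1$ we write
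\[
p=\sigma(x)/x,\qquad p'=\sigma(x')/x',\qquad q=\Sigma/D.
\]
A jump multiplies $x$, $x'$ and $D$ by $1+pz$, $1+p'z$ and $1+qz$, respectively. The constancy of the drift of the index one power takes the form
\begin{equation}\label{const}
Z\omega|p|^\alpha\asymp1,\qquad Z\omega'|p'|^\alpha\asymp1\qquad\text{for small }y\in\cO.
\end{equation}

Let $\alpha\in[1,2)$ and $\theta=\alpha-1$, so that $\theta<\gamma$. Put $\psi(t)=t^{\theta/\gamma}$ if $\alpha>1$, and $\psi(t)=\gamma^{-1}\log t$ if $\alpha=1$. This function is strictly concave. For $y\in\cO$ define
\[
\Gamma(y)=\int\Big[\psi\big(\omega|1+pz|^\gamma+\omega'|1+p'z|^\gamma\big)-\omega\psi(|1+pz|^\gamma)-\omega'\psi(|1+p'z|^\gamma)\Big]\nu(\dd z)\ge0.
\]
The point of the following bound is that it is uniform up to the axes.

\begin{lemma}\label{lem:gamma}
Let $\cK\subset\R^2$ be a closed cone that meets neither $\cN$ nor the diagonal outside the origin. There are $c,r>0$ such that $Z\Gamma\ge c$ on $\cK\cap\cO\cap\{|y|\le r\}$.
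\end{lemma}

\begin{proof}
Otherwise there are $y_n\to0$ in $\cK\cap\cO$ with $Z\Gamma(y_n)\to0$. We may assume that $y_n/|y_n|$ converges and, by symmetry, that $|x'_n|\le|x_n|$. Substitute $z=t/p'$, and put $A=|1+tp/p'|^\gamma$ and $B=|1+t|^\gamma$. By \eqref{const},
\[
Z\Gamma\asymp\int\frac{\psi(\omega A+\omega'B)-\omega\psi(A)-\omega'\psi(B)}{\omega'}\,\nu(\dd t).
\]
Suppose that the limit direction lies in $\cO$. Then $\omega$ and $\omega'$ have positive limits, and $p/p'$ has a limit different from $1$. So the integrand has a positive limit for almost every $t$.

Suppose that the limit direction lies on the axis. Then $\omega'\to0$ and $p/p'\to0$. The integrand tends to $\psi(1)+\psi'(1)(B-1)-\psi(B)$, which is positive for $B\ne1$. In both cases Fatou's lemma gives a contradiction.
\end{proof}

On $\cN$ a jump multiplies the whole vector $y$ by $1+pz$, so $\Gamma$ vanishes there for homogeneous $\sigma$. By \eqref{notodd}, however, a jump across the origin leads out of $\cN$.

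\begin{lemma}\label{lem:bump}
Let $\alpha\in(0,2)$ and $\vartheta\in[0,\alpha)$. There exist a closed cone $\cC\subset(\cO\setminus\cN)\cup\{0\}$, an open cone $\cU\supset\cN$ disjoint from $\cC$, and a function $\Psi\ge0$ with the following properties. The function $\Psi$ vanishes outside $\cC$, is smooth on $\R^2\setminus\{0\}$, and is homogeneous of degree $\vartheta$. For some $r>0$ and all $y\in\cO$ with $|y|\le r$,
\begin{align}
\cA\Psi(y)&=\int\Psi(y^z)\nu(\dd z)\ge c|y|^{\vartheta-\gamma}\one_\cU(y)&&\text{if }y\notin\cC,\label{b1}\\
\cA\Psi(y)&\ge-C|y|^{\vartheta-\gamma}&&\text{if }y\in\cC.\label{b2}
\end{align}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Then \eqref{b2} also holds for $\Psi_\eta=\chi(|y|/\eta)\Psi$, uniformly in $\eta>0$.
\end{lemma}

\begin{proof}
If $\cN$ is empty, take $\Psi=0$, $\cC=\{0\}$ and $\cU=\emptyset$. Otherwise let $\cC$ be a thin closed cone around $-\cN$, and take $\Psi>0$ on $-\cN$.

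Suppose $y_n\to0$ and $y_n/|y_n|\to e\in\cN$. For $z=t/p$ we have $y_n^z/|y_n|\to(1+t)e$, and $\Psi((1+t)e)>0$ if $t<-1$. Since $|p|^\alpha\asymp|y_n|^{-\gamma}$, Fatou's lemma gives $\liminf|y_n|^{\gamma-\vartheta}\int\Psi(y_n^z)\nu(\dd z)>0$. This proves \eqref{b1} for a thin cone $\cU$ and small $r$.

For \eqref{b2}, note that $|y^z-y|\le|y|/2$ when $|z|\le c|y|^{1-\beta}$. For these $z$ use Taylor's formula and the bound $|\nabla^2\Psi_\eta|\le C|y|^{\vartheta-2}$. For the other $z$ use $\Psi_\eta(y^z)-\Psi_\eta(y)\ge-C|y|^\vartheta$. The same estimates hold for $\Psi$.
\end{proof}

We can now treat the case in which points are hit.

\begin{proposition}\label{prop:rec}
Let $d=1$ and $\alpha\in(1,2)$. If $r$ is small, then two non-sticky solutions started from $0$ agree up to $\tau=\inf\{t:|Y_t|\ge r\}$.
\end{proposition}

\begin{proof}
Fix $t>0$ and put $T=t\wedge\tau$. The coefficients are bounded before $\tau$, so $E|Y_T|<\infty$. For smooth $f$ with $|f(y)|\le C(1+|y|^\theta)$, It\^o's formula gives $Ef(Y_T)-f(0)=E\int_0^T\cA f(Y_s)\dd s$.

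Let $k$ be a smooth even probability density supported in $[-1,1]$. For $\eta\le1$ put $k_\eta=\eta^{-1}k(\cdot/\eta)$, $h(x)=|x|^\theta$ and $h_\eta=h*k_\eta$. Then $h_\eta(x)\asymp(|x|+\eta)^\theta$, and $\cL h_\eta=c_0k_\eta$ by (F3). These are the test functions of \cite{Ko,B}.

\smallskip
\textbf{Step 1 (an occupation bound).}
For $0\le g\in C_c^\infty(\R)$ we have $\cL(h*g)=c_0g$ and $|h*g(x)-h*g(0)|\le\|g\|_1|x|^\theta$. Hence
\begin{equation}\label{occ}
E\int_0^Tg(X_s)|\sigma(X_s)|^\alpha\dd s\le C\|g\|_1,
\end{equation}
and likewise for $X'$. By monotone approximation this extends to continuous $g\ge0$.

\smallskip
\textbf{Step 2 (a convex function of the pair).}
Put $u=h_\eta(x)$, $u'=h_\eta(x')$, $v=h_\eta(D)$ and $w=u+u'$. Note that $v\le Cw$. Define
\[
F_\eta=\big(u^{\gamma/\theta}+u'^{\gamma/\theta}\big)^{\theta/\gamma}-\sqrt{wv}.
\]
This is a smooth convex function of $(u,u',v)\in(0,\infty)^3$, because $\gamma>\theta$. Its partial derivatives in $u$ and $u'$ are bounded below by $-\frac12\sqrt{v/w}\ge-C$. Let $G_\eta\ge0$ be its remainder in \eqref{chain}. Then
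\begin{equation}\label{Geta}
G_\eta\le\cA F_\eta+C\Big(k_\eta(x)|\sigma(x)|^\alpha+k_\eta(x')|\sigma(x')|^\alpha+\sqrt{w/v}\,k_\eta(D)|\Sigma|^\alpha\Big).
\end{equation}

Let $g_\eta(x)=\eta^{-1}(1+|x|/\eta)^{-1-\theta/2}$. We claim that, for $|y|\le r$, the bracket is at most
\[
C\big(g_\eta(x)|\sigma(x)|^\alpha+g_\eta(x')|\sigma(x')|^\alpha\big).
\]
Only its last term needs an argument, and that term vanishes unless $|D|\le\eta$. If $|x|\le3\eta$, then $|x'|\le4\eta$ and $w/v\le C$, and the claim is clear. If $|x|>3\eta$, then $|\Sigma|\le C|\sigma(x)|\eta/|x|$ and $w/v\le C(|x|/\eta)^\theta$. The claim follows because $\alpha-\theta/2=1+\theta/2$.

The norm $\|g_\eta\|_1$ is finite and does not depend on $\eta$, and $|F_\eta(y)|\le C(1+|y|^\theta)$ uniformly in $\eta$. So \eqref{occ} and \eqref{Geta} give $E\int_0^TG_\eta(Y_s)\dd s\le C$.

Now let $\eta\downarrow0$, and from here on let $u,u',v,w$ be defined with $h$ in place of $h_\eta$. On $\cO$ the integrand of $G_\eta$ converges pointwise. The first summand of $F_\eta$ tends to $Z^{\theta/\gamma}$ and has limiting remainder $G_1=Z^{\theta/\gamma}\Gamma$. The second has limiting remainder
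\[
G_2=\tfrac12\sqrt{wv}\int\Big(\sqrt{w(y^z)/w}-|1+qz|^{\theta/2}\Big)^2\nu(\dd z).
\]
By Fatou's lemma,
\begin{equation}\label{gain}
E\int_0^T\big((G_1+G_2)\one_\cO\big)(Y_s)\,\dd s<\infty.
\end{equation}

\smallskip
\textbf{Step 3 (near the diagonal).}
We have $x\sigma'(x)/\sigma(x)\to\beta<1$ as $x\to0$, outside a null set. So we can fix $\delta<1/2$, $b_1<1$ and $r$ such that $|q|\le b_1|p|$ whenever $y\in\cO$, $|D|\le\delta|x|$ and $|y|\le r$.

Take such a $y$ with $q\ne0$, and consider the $z$ with $|1+qz|\le\eps$. They form a set of $\nu$-measure $c_\eps|q|^\alpha$, and they satisfy $|1+pz|\ge(1-\eps)/b_1-1$. Since $u\ge w/3$, the ratio $w(y^z)/w$ is bounded below by a positive constant for all small $\eps$. Fix $\eps$ so small that $\eps^\theta$ is less than a quarter of this constant. As $v\le w$, we get
\begin{equation}\label{diag}
G_2\ge c\sqrt{wv}\,|q|^\alpha\ge cv|q|^\alpha=c\,|\Sigma|^\alpha/|D|.
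\end{equation}
This is trivially true for $q=0$ as well.

\smallskip
\textbf{Step 4 (away from the diagonal).}
If $|D|>\delta|x|$ and $|y|\le r$, then $|\Sigma|^\alpha/|D|\le C|y|^{\alpha\beta-1}=C|y|^{\theta-\gamma}$. Take $\Psi,\cC,\cU$ from Lemma \ref{lem:bump} with $\vartheta=\theta$. After decreasing $r$, Lemma \ref{lem:gamma} gives $G_1\ge c|y|^{\theta-\gamma}$ on $\cO\cap\{|D|>\delta|x|\}\setminus\cU$ and on $\cC\setminus\{0\}$. In particular, by \eqref{gain},
\[
E\int_0^T|Y_s|^{\theta-\gamma}\one_{\cC\setminus\{0\}}(Y_s)\,\dd s<\infty.
\]
It\^o's formula for $\Psi_\eta$ and \eqref{b2} now show that
\[
E\int_0^T\one_{\{Y_s\notin\cC\}}\int\Psi_\eta(Y_s^z)\,\nu(\dd z)\,\dd s\le E\Psi(Y_T)+C
\]
uniformly in $\eta$. Letting $\eta\downarrow0$ and using \eqref{b1}, we obtain $E\int_0^T|Y_s|^{\theta-\gamma}\one_\cU(Y_s)\dd s<\infty$.

\smallskip
\textbf{Step 5 (end of proof).}
Both solutions are non-sticky, so for almost every $s$ either $D_s=0$ or $Y_s\in\cO$. Together with \eqref{gain}, \eqref{diag} and Step 4 this gives
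\[
E\int_0^T\frac{|\Sigma_s|^\alpha}{|D_s|}\one_{\{D_s\ne0\}}\,\dd s<\infty.
\]
Since $\Sigma=0$ when $D=0$, dominated convergence yields
\[
Eh_\eta(D_T)-h_\eta(0)=c_0E\int_0^Tk_\eta(D_s)|\Sigma_s|^\alpha\dd s\le CE\int_0^T\frac{|\Sigma_s|^\alpha}{|D_s|}\one_{\{0<|D_s|\le\eta\}}\dd s\longrightarrow0.
\]
Thus $D_{t\wedge\tau}=0$ almost surely for every $t$. Right continuity completes the proof.
\end{proof}

We turn to $\alpha\le d$. Here the origin is visited only at time $0$, and there is no local time to exploit.

\begin{lemma}\label{lem:O}
Let $\alpha\le d$ and assume {\rm(H)}. If pathwise uniqueness fails for non-sticky solutions started from $0$, then there is a pair of such solutions with $Y_t\in\cO$ and $Y_{t-}\in\cO$ for all $t>0$.
\end{lemma}

\begin{proof}
Fix $s>0$. By Lemma \ref{lem:law}, both solutions and their left limits avoid $0$ at positive times. On $\{D_s=0\}$, the process $D$ vanishes after $s$ by (F4). On $\{D_s\ne0\}$, neither $D$ nor $D_-$ vanishes after $s$, by (F1) and (F2). Hence $\{D_s\ne0\}$ is almost surely the same event for all $s>0$, and so it belongs to $\cG_0$. If it has positive probability, condition on it.
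\end{proof}

For such a pair It\^o's formula applies, from any time $s>0$ on, to bounded functions that are $C^2$ near the path. The next proof follows a familiar pattern for synchronization, namely local contraction combined with accessibility of the diagonal; compare \cite{FGS}.

\begin{proposition}\label{prop:trans}
Let $\alpha<2\wedge d$, and let $\sigma$ satisfy {\rm(H)} and not be odd. Then there is no pair as in Lemma \ref{lem:O}.
\end{proposition}

\begin{proof}
\textbf{Step 1 (contraction near the diagonal).}
Put $W=|D|/|x|$. By (H) there are $\delta<1/2$ and $b_1<1$ such that $\lambda:=\Sigma|x|/(\sigma(x)|D|)$ satisfies $|\lambda|\le b_1$ when $0<W\le\delta$. After rescaling $z$,
\[
\cA W^\eps=W^\eps\frac{|\sigma(x)|^\alpha}{|x|^\alpha}\int\big(e^{\eps\ell(z)}-1\big)\nu(\dd z),\qquad\ell(z)=\log\Big|\frac D{|D|}+\lambda z\Big|-\log\Big|\frac x{|x|}+z\Big|.
\]
By (F3), $\int\ell\,\dd\nu=m(|\lambda|^\alpha-1)\le-m(1-b_1^\alpha)$. Moreover, $\int\ell^2e^{\alpha|\ell|/4}\dd\nu\le C$. To see this, bound $|\ell|$ by twice the larger modulus of the two logarithms, and rescale. Hence we can fix $\eps>0$ such that $\cA W^\eps<0$ on $\{0<W\le\delta\}$.

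\smallskip
\textbf{Step 2 (a strict supersolution).}
Let $f=1-(1-(W/\delta)^\eps)_+^3$, with $f=1$ where $x=0$. This is a concave non-decreasing $C^2$ function of $W^\eps$. By \eqref{chain}, $\cA f<0$ on $\{0<W<\delta\}$.

If $y\in\cO$ and $W\ge\delta$, then $f(y)$ is the maximum of $f$. So $\cA f(y)\le0$, and the inequality is strict if $W(y^z)<\delta$ for some $z$. When $\Sigma=0$, any large $z$ will do. When $\Sigma\ne0$, take $z=-D/\Sigma$. Both components of $y^z$ then equal $(x'\sigma(x)-x\sigma(x'))/\Sigma$, which is non-zero unless $y\in\cN$.

Thus $\cA f\le0$ on $\cO$, and $\cA f<0$ on $\cO\setminus\cN$. Put $F=f$ if $\cN$ is empty. Otherwise put $F=f-\kappa\Psi$, with $\Psi$ from Lemma \ref{lem:bump} for $\vartheta=0$. The function $F$ is bounded, $C^2$ on $\cO$, and continuous away from the origin. So $\cA F$ is continuous on $\cO$, as is $\cA f$, and both are homogeneous of degree $-\gamma$. For small $\kappa>0$, \eqref{b1} and \eqref{b2} give $\cA F<0$ on all of $\cO$.

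\smallskip
\textbf{Step 3 (end of proof).}
Suppose that a pair as in Lemma \ref{lem:O} exists. As $F$ is bounded, $E\int_0^1|\cA F(Y_t)|\dd t<\infty$. By homogeneity,
\[
\int_0^1P\big(t^{-1/\gamma}Y_t\in K\big)\frac{\dd t}t<\infty\qquad\text{for every compact }K\subset\cO.
\]
Let $K_n=\{y:|x|,|x'|\in[1/n,n],\ W\ge1/n\}$. Choose $t_n<1/n$ with $P(t_n^{-1/\gamma}Y_{t_n}\in K_n)\le1/n$. By Lemma \ref{lem:law},
\[
P(W_{t_n}\ge1/n)\le1/n+2P(|X_1|\notin[1/n,n])\longrightarrow0.
\]
Since $f(Y)$ is a bounded supermartingale, $Ef(Y_1)\le Ef(Y_{t_n})\to0$. This is impossible, because $f>0$ on $\cO$.
\end{proof}

For the Cauchy process $m=0$, and the contraction in Step 1 disappears. It reappears after taking one more logarithm.

\begin{proposition}\label{prop:crit}
Let $\alpha=d=1$, and let $\sigma$ satisfy {\rm(H)} and not be odd. Then there is no pair as in Lemma \ref{lem:O}.
\end{proposition}

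\begin{proof}
Take $\Psi$ from Lemma \ref{lem:bump} with $\vartheta=0$, and put
\[
U=-\gamma^{-1}\log Z-\kappa\Psi,\qquad V=-\log|D|.
\]
Since $\gamma\le1$, we have $|D|\le Z^{1/\gamma}$, and so $V\ge U$. By (F3), $\cA V=0$ and $\cA U=-\Gamma-\kappa\cA\Psi$ on $\cO$. By Lemmas \ref{lem:gamma} and \ref{lem:bump} we can fix $\kappa>0$ so small that
\begin{equation}\label{AU}
\cA U\le0\ \text{ on }\cO,\qquad Z\cA U\le-c_\delta\ \text{ on }\cO\cap\{|D|>\delta|x|\}\ \text{ for every }\delta>0.
\end{equation}

\textbf{Step 1 (moments of the jumps).}
Let $\xi=U(y^z)-U(y)$ and $\zeta=V(y^z)-V(y)=-\log|1+qz|$. We claim that
\begin{equation}\label{mom}
\int\big(\xi^2+|\xi|^3+\zeta^2+|\zeta|^3\big)\dd\nu\le C/Z.
\end{equation}
For $\zeta$ this follows by scaling from $|q|\le C/Z$. For $\xi$ we may assume that $\omega\ge1/2$, so that $|p|\asymp1/Z$. The inequality $||1+t|^\gamma-1|\le|t|$ and \eqref{const} give
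\[
|Z(y^z)/Z-1|\le C|z|/Z,\qquad\text{and also}\qquad Z(y^z)/Z\ge\tfrac12|1+pz|^\gamma.
\]
Further, $|\Psi(y^z)-\Psi(y)|\le C(1\wedge|z|/Z)$. Hence $|\xi|\le C|z|/Z$ for $|z|\le cZ$, and always $|\xi|\le C(1+\log(1+|z|/Z)+|\log|1+pz||)$. This proves \eqref{mom}.

Let $m_2=\int\log^2|1+t|\,\nu(\dd t)$, so that $\int\zeta^2\dd\nu=m_2|q|$. As $x'/x\to1$, we have $q/p\to\beta$, and $\xi$ evaluated at $z=t/p$ tends to $-\log|1+t|$. By Fatou's lemma there are $\delta>0$ and $b_1<1$ such that
\begin{equation}\label{var}
\int\xi^2\dd\nu\ge\frac cZ\quad\text{and}\quad\int\zeta^2\dd\nu\le b_1\int\xi^2\dd\nu\qquad\text{if }0<|D|\le\delta|x|.
\end{equation}

\textbf{Step 2 (a supersolution).}
For small $\eps>0$ put $\eps'=\eps(1+\eps)$ and
\begin{equation}\label{F}
F=(U\vee1)^\eps(V\vee1)^{-\eps'}\ \text{ on }\cO,\qquad F=0\ \text{ elsewhere.}
\end{equation}
Then $0<F\le(V\vee1)^{-\eps^2}\le1$ on $\cO$. Let $Q(s,t)=-\frac\eps2(1-\eps-\eps')s^2+\frac{\eps'}2(1+\eps+\eps')t^2$. This dominates the quadratic Taylor term of $(1+s)^\eps(1+t)^{-\eps'}$. For $U\ge2$ we claim that
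\[
\frac{F(y^z)}{F(y)}-1\le\frac{\eps\xi}U-\frac{\eps'\zeta}V+Q\Big(\frac\xi U,\frac\zeta V\Big)+C\,\frac{|\xi|^3+|\zeta|^3}{U^{5/2}}.
\]
If $\mu:=|\xi|\vee|\zeta|\le U/2$, this is Taylor's formula. If $\mu>U/2$ and $\eps+\eps'\le1/2$, then
\[
F(y^z)/F(y)\le(1+|\xi|)^\eps(1+|\zeta|)^{\eps'}\le(1+\mu)^{1/2}\le C\mu^3U^{-5/2},
\]
and the linear and quadratic terms are also $O(\mu^3U^{-5/2})$.

Integrate against $\nu$ and use $V\ge U$. If $|D|>\delta|x|$, then \eqref{AU} and \eqref{mom} give
\[
Z\cA F/F\le-\eps c_\delta U^{-1}+CU^{-2}.
\]
If $|D|\le\delta|x|$, we use \eqref{var} as well, with $\eps$ fixed so small that $(1+\eps)(1+\eps+\eps')b_1<1-\eps-\eps'$. We get
\[
Z\cA F/F\le-cU^{-2}+CU^{-5/2}.
\]
Hence $\cA F\le0$ on $\cO\cap\{U\ge U_0\}$ for some $U_0\ge2$.

\smallskip
\textbf{Step 3 (end of proof).}
Suppose that a pair as in Lemma \ref{lem:O} exists, and let $\tau=\inf\{t>0:U(Y_t)<U_0\}$. As $t\downarrow0$ we have $U(Y_t)\to\infty$, so $\tau>0$ and $F(Y_t)\to0$. By Step 2 and boundedness,
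\[
E\big[F(Y_{1\wedge\tau});\tau>s\big]\le EF(Y_s)\longrightarrow0\quad\text{as }s\downarrow0.
\]
This contradicts $F>0$ on $\cO$.
\end{proof}

The same function works for Brownian motion.

\begin{proposition}\label{prop:bm}
Let $\alpha=2$, $d\ge2$ and $\sigma(x)=|x|^\beta$ with $0<\beta<1$. Then there is no pair as in Lemma \ref{lem:O}.
\end{proposition}

\begin{proof}
Put $U=-\gamma^{-1}\log Z-\log2$ and $V=-\log|D|\ge U$. Write $e=x/|x|$, $e'=x'/|x'|$, $q=|\Sigma|/|D|$ and $\partial g=\sigma(x)\nabla_xg+\sigma(x')\nabla_{x'}g$. The generator $\cA$ of $Y$ now satisfies
\[
\cA\Phi(g)=\nabla\Phi(g)\cdot\cA g+\sum_{i,j}\Phi_{ij}(g)\,\partial g_i\cdot\partial g_j.
\]
Using $Z\omega|x|^{2\beta-2}=Z\omega'|x'|^{2\beta-2}=1$, we compute on $\cO$
\begin{gather*}
Z\cA U=-2(d-2)-\gamma\big|\sqrt{\omega'}e-\sqrt\omega e'\big|^2,\qquad Z|\partial U|^2=\big|\sqrt\omega e+\sqrt{\omega'}e'\big|^2\le2,\\
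\cA V=-(d-2)q^2,\qquad|\partial V|^2=q^2.
\end{gather*}
Since $1-t^\beta\le1-t$ on $[0,1]$, we have $q\le(|x|\vee|x'|)^{\beta-1}$, and so $Zq^2\le2$. As $W=|D|/|x|\to0$, we have $Z|\partial U|^2\to2$ and $\limsup Zq^2\le2\beta^2$. Fix $\delta>0$ and $b_1<1$ such that $q^2\le b_1|\partial U|^2$ for $W\le\delta$. For $W>\delta$ we have $\gamma|\sqrt{\omega'}e-\sqrt\omega e'|^2\ge c_\delta>0$.

Define $F$ by \eqref{F}. For $U>1$,
\[
\frac{\cA F}F\le\frac\eps U\Big(\cA U+(1+\eps)(d-2)q^2\Big)+\frac\eps{U^2}\Big((1+\eps)(1+\eps+\eps')q^2-(1-\eps-\eps')|\partial U|^2\Big).
\]
Let $\eps$ be small. For $W\le\delta$ both brackets are non-positive. For $W>\delta$ the first is at most $-c_\delta/(2Z)$ and the second is at most $C/Z$. Hence $\cA F\le0$ on $\cO$ for large $U$. Step 3 of the previous proof now applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $T=\inf\{t:X_t\ne X'_t\}$. On $\{T<\infty\}$ we have $X_T=X'_T$, since the left limits and therefore the jumps at $T$ agree. On $\{T<\infty,\ X_T\notin S\}$ the solutions agree for a positive time after $T$, by (F4). If $\{T<\infty,\ X_T=x_0\}$ has positive probability for some $x_0\in S$, condition on this event and shift time by $T$ and space by $x_0$. Proposition \ref{prop:rec} then gives the same conclusion. As $S$ is countable, $T=\infty$ almost surely.
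\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Suppose that $\sigma$ is not odd. For $d=1$ and $\alpha\in(1,2)$, pathwise uniqueness is Theorem \ref{thm:3} with $S=\{0\}$. For $\alpha\le d$ and $x\ne0$ it follows from Lemma \ref{lem:law} and (F4). For $\alpha\le d$ and $x=0$ it follows from Lemma \ref{lem:O} and Propositions \ref{prop:trans}, \ref{prop:crit} and \ref{prop:bm}. The remaining case $(\alpha,d)=(2,1)$ of Theorem \ref{thm:2} is \cite{BBC}.

Weak existence is Lemma \ref{lem:law}. By the Yamada--Watanabe theorem in the form given by Kurtz \cite{Ku}, weak existence and pathwise uniqueness imply strong existence. That form allows almost sure constraints on the solution, such as non-stickiness.

Now let $\sigma$ be odd and $x=0$. If $X$ is a non-sticky solution, then so is $-X$, with the same $L$. By Lemma \ref{lem:law} and \eqref{recover}, the pairs $(X,L)$ and $(-X,L)$ have the same law. If $X$ were a function of $L$, then $-X$ would be the same function of $L$. This would force $X\equiv0$, which is not non-sticky.
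\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The time change in Lemma \ref{lem:law} gives a weak solution. By (F1), every solution is a stable process run with a clock whose rate is bounded above and below. So it spends zero time in $S$. Apply Theorem \ref{thm:3} with $\beta=0$ and $a_\pm=\sigma(x_0\pm)$, and then the Yamada--Watanabe theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} O.~V. Aryasova and A.~Yu. Pilipenko, On the strong uniqueness of a solution to singular stochastic differential equations, arXiv:1112.2506.
\bibitem{BDK} S. Baguley, L. D\"oring and A.~E. Kyprianou, General path integrals and stable SDEs, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{Ba} M.~T. Barlow, Skew Brownian motion and a one-dimensional stochastic differential equation, \emph{Stochastics} 25 (1988).
\bibitem{B} R.~F. Bass, Stochastic differential equations driven by symmetric stable processes, \emph{S\'eminaire de Probabilit\'es XXXVI}, Springer, 2003.
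\bibitem{BBC0} R.~F. Bass, K. Burdzy and Z.-Q. Chen, Stochastic differential equations driven by stable processes for which pathwise uniqueness fails, \emph{Stochastic Process. Appl.} 111 (2004).
\bibitem{BBC} R.~F. Bass, K. Burdzy and Z.-Q. Chen, Pathwise uniqueness for a degenerate stochastic differential equation, \emph{Ann. Probab.} 35 (2007).
\bibitem{BO} R. Belfadli and Y. Ouknine, On the pathwise uniqueness of solutions of stochastic differential equations driven by symmetric stable L\'evy processes, \emph{Stochastics} 80 (2008).
\bibitem{BDMZ} J. Berestycki, L. D\"oring, L. Mytnik and L. Zambotti, Hitting properties and non-uniqueness for SDEs driven by stable processes, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{DB} L. D\"oring and M. Barczy, A jump type SDE approach to positive self-similar Markov processes, \emph{Electron. J. Probab.} 17 (2012).
\bibitem{ES} H.~J. Engelbert and W. Schmidt, On solutions of one-dimensional stochastic differential equations without drift, \emph{Z. Wahrsch. Verw. Gebiete} 68 (1985).
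\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise, \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem{F} N. Fournier, On pathwise uniqueness for stochastic differential equations driven by stable L\'evy processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\bibitem{G} I.~V. Girsanov, An example of non-uniqueness of the solution of the stochastic equation of K. It\^o, \emph{Theory Probab. Appl.} 7 (1962).
\bibitem{Ka} O. Kallenberg, Some time change representations of stable integrals, via predictable transformations of local martingales, \emph{Stochastic Process. Appl.} 40 (1992).
\bibitem{Ko} T. Komatsu, On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations of jump type, \emph{Proc. Japan Acad. Ser. A} 58 (1982).
\bibitem{Ku} T.~G. Kurtz, Weak and strong solutions of general stochastic models, \emph{Electron. Commun. Probab.} 19 (2014).
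\bibitem{La} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{LG} J.-F. Le Gall, Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles, \emph{S\'eminaire de Probabilit\'es XVII}, Springer, 1983.
\bibitem{LM} Z. Li and L. Mytnik, Strong solutions for stochastic differential equations with jumps, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011).
\bibitem{P} V. Prokaj, The solution of the perturbed Tanaka-equation is pathwise unique, \emph{Ann. Probab.} 41 (2013).
\bibitem{RW} J. Rosi\'nski and W.~A. Woyczy\'nski, On It\^o stochastic integration with respect to $p$-stable motion: inner clock, integrability of sample paths, double and multiple integrals, \emph{Ann. Probab.} 14 (1986).
\bibitem{S} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Z} P.~A. Zanzotto, On stochastic differential equations driven by a Cauchy process and other stable L\'evy motions, \emph{Ann. Probab.} 30 (2002).
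\end{thebibliography}
\end{document}
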